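\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
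\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\dm}{\mathrm{d}m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title{Failure of openness for central charges of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that being the central charge of a stability condition is not an open condition in smooth projective families. On the square of a principally polarized complex abelian surface we write down a class, defined over the whole moduli space, which is a central charge exactly when the surface has Picard rank one. The resulting stability conditions have full support and a mass-Hom bound, yet their central charge fails on a dense set of nearby fibers and on every reduction to $\Fpbar$. We construct them from a different central charge in characteristic $p$, using a formula for deformed masses as minima over integral models.
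\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition in the sense of Bridgeland \cite{Br07} is commonly regarded as the noncommutative counterpart of an ample class; see \cite{BM}. Much of this analogy has now been proved. Every projective variety carries stability conditions \cite{Li,LLL}. On a smooth complex projective variety, those satisfying the \emph{mass-Hom bound} of Halpern-Leistner and Robotis have proper moduli spaces of semistable objects \cite{HLR25}.

This paper concerns the property of ampleness on which the moduli theory of polarized varieties themselves rests, namely its openness in families. Let $\cX\to B$ be smooth and projective, and let $z\in \Kz(\cX)\otimes\bC$. Suppose that $\chi(z_b,-)$ is the central charge of a stability condition on one fiber $X_b$. Is the same true on all nearby fibers?

Two general results point to a positive answer. The large volume stability conditions of \cite{LLL} exist on all fibers of a polarized family at once. For other stability conditions there is the deformation theorem announced by Li, Macr\`i, Perry, Stellari and Zhao, which works over a complete local base and produces stability conditions on the \emph{very general} fiber; see \cite[\S1]{LMPSZ} and the account in \cite{BoMS}. This leaves out countably many closed subsets of $B$, and the question is whether finitely many would do. We show that they would not.

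Let $(A,\theta)$ be a principally polarized abelian surface, of Picard rank $\rho(A)$, over an algebraically closed field $k$. On $X=A\times A$ consider the classes
\begin{equation}\label{E:classes}
\theta_j=p_j^*\theta,\qquad \lambda=(p_1+p_2)^*\theta-\theta_1-\theta_2,\qquad H=\theta_1+\theta_2,\qquad \mu=4\theta_1\theta_2-\lambda^2,
\end{equation}
and for a real number $c$ put
\begin{equation}\label{E:zc}
z_c=e^{-icH}\Big(\cosh H-\frac{\mu}{5}\Big),\qquad Z_c(E)=\int_X z_c\cdot\ch(E).
\end{equation}

\begin{introthm}[= Theorem \ref{T:main}]\label{T:A}
Let $1<c<\sqrt{6/5}$.
\begin{enumerate}
\item If $k=\bC$ and $\rho(A)=1$, then $Z_c$ is the central charge of a stability condition on $\Db(X)$ which has a mass-Hom bound and satisfies the support property with respect to $\Knum(X)$.
\item If $\rho(A)\ge 2$, then $Z_c$ is not the central charge of any stability condition on $\Db(X)$.
\end{enumerate}
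\end{introthm}

Part (2) holds in every characteristic and for every choice of lattice in the support property. The class $z_c$ is defined over the whole moduli space of abelian surfaces, so we obtain:

\begin{introthm}[= Corollary \ref{C:family} + Corollary \ref{C:modp}]\label{T:B}
There are a smooth projective family $\cX\to B$ over a smooth connected complex variety and two classes in $\Kz(\cX)$, defining maps $v_b:\Kz(X_b)\to\bZ^2$ by the Euler pairing, such that both the set
\[
\{b\in B(\bC):\ \Db(X_b)\text{ has a stability condition with respect to }(\bZ^2,v_b)\}
\]
and its complement are dense in the Euclidean topology. Moreover, if $A$ is defined over a number field and has geometric Picard rank one, then $Z_c$ is a central charge on $X_{\bC}$, but on none of the good reductions of $X$.
\end{introthm}

Thus, if the central charge is to be carried along, ``very general'' cannot be improved to ``general'' in the deformation theorem. Every fiber of our family does carry other stability conditions, since it is projective. We do not decide whether bare existence of stability conditions is open in families of categories; see Question \ref{Q:bare}.

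The stability conditions in Theorem \ref{T:A} come from characteristic $p$, where $Z_c$ itself is never a central charge over $\Fpbar$. A reduction $X_0$ of $X$ has more divisors than $X$. Among them is a real ample class $\omega$ such that $e^{-i\omega}$ and $z_c$ pair in the same way with every class coming from $X$. We build a stability condition on $X_0$ from $\omega$ and lift it, using the following quantitative form of the deformation theorem.

\begin{introthm}[= Theorem \ref{T:lift}]\label{T:C}
Let $\cX$ be smooth and projective over a complete discrete valuation ring with algebraically closed residue field. A stability condition $\sigma$ on the special fiber induces a stability condition $\widetilde\sigma$ on the geometric generic fiber, whose deformed masses are
\[
m^t_{\widetilde\sigma}(E)=\min\{m^t_\sigma(\cE_0):\cE\text{ is a model of }E\}\qquad(t\in\bR).
\]
If $\sigma$ has a mass-Hom bound, then so does $\widetilde\sigma$.
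\end{introthm}

The existence of such a lift is the theorem of Li, Macr\`i, Perry, Stellari and Zhao mentioned above, and we do not claim it. We give a short independent proof because we need mixed characteristic, a central charge whose class does not extend to $\cX$, and control of masses. The proof combines Langton's elementary modifications \cite{Langton} with the triangle inequality for deformed masses from \cite{HLR26}.

Theorem \ref{T:C} is proved in Section \ref{S:lift}. Section \ref{S:abelian} gives a sufficient condition and a necessary condition for a class on an abelian variety to be a central charge. Section \ref{S:squares} applies both to $z_c$.

\section{Definitions}\label{S:definitions}

Let $\cD$ be a $k$-linear triangulated category. All functors below are derived.

\begin{defn}
A \emph{pre-stability condition} $\sigma=(Z,\cP)$ on $\cD$ consists of a homomorphism $Z:\Kz(\cD)\to\bC$ and a slicing $\cP$, with $Z(E)\in\bR_{>0}e^{i\pi\phi}$ for $0\ne E\in\cP(\phi)$. Let $v:\Kz(\cD)\to\Lambda$ be a map to a free abelian group of finite rank. We call $\sigma$ a \emph{stability condition with respect to} $(\Lambda,v)$ if $Z$ factors through $v$ and the \emph{support property} holds: $\lVert v(E)\rVert\le M\lvert Z(E)\rvert$ for some constant $M$ and all semistable $E$. When no lattice is named, any $(\Lambda,v)$ is allowed. If $\cD=\Db(X)$ with $X$ smooth and projective, we call $\sigma$ \emph{numerical} when $Z$ factors through $\Knum(X)$.
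\end{defn}

The support property passes to quotient lattices through which $Z$ factors, so one may always take $\Lambda=\im Z$. We use Bridgeland's deformation theorem in the form \cite[Thm.~1.2]{Bayer}. The map $\Stab_\Lambda(\cD)\to\Hom(\Lambda,\bC)$ is a local homeomorphism. Moreover, if a quadratic form $Q$ on $\Lambda_\bR$ is non-negative on the classes of $\sigma$-semistable objects, then any path of central charges which starts at $Z$, and along which $Q$ is negative definite on the kernel, lifts to a path starting at $\sigma$.

\begin{defn}[\cite{DHKK,HLR25,HLR26}]
Let $E$ have Harder--Narasimhan (HN) factors $G_j\in\cP(\phi_j)$. Its \emph{mass measure} is $\dm_{\sigma,E}=\sum_j\lvert Z(G_j)\rvert\,\delta_{\phi_j}$. Its \emph{deformed masses} are
\[
m^t_\sigma(E)=\int e^{t\phi}\,\dm_{\sigma,E}(\phi)\qquad(t\in\bR),
\]
and its \emph{mass} is $m_\sigma(E)=m^0_\sigma(E)$. We say that $\sigma$ has a \emph{mass-Hom bound} if for every object $G$ there is a constant $M_G$ with $\dim\Hom(G,E)\le M_G\,m_\sigma(E)$ for all $E$.
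\end{defn}

For every exact triangle $E\to F\to G$ and every $t\in\bR$ one has
\begin{equation}\label{E:triangle}
m^t_\sigma(F)\le m^t_\sigma(E)+m^t_\sigma(G).
\end{equation}
This inequality is due to Ikeda \cite[Prop.~3.3]{Ikeda}, and its proof was completed in \cite[Thm.~D]{HLR26}.

\begin{rem}\label{R:discrete}
By the support property, semistable objects of bounded mass have only finitely many classes in $\Lambda$. Hence the function $m_\sigma$ takes finitely many values in any bounded interval, and $\cP(a)=0$ for all but countably many $a$. Also, the mass functions at two points of a path in $\Stab_\Lambda(\cD)$ have bounded ratio \cite[Prop.~8.1]{Br07}, so mass-Hom bounds persist under deformation.
\end{rem}

The next observation is due to Cheng \cite{Cheng}.

\begin{lem}\label{L:full}
Let $X$ be smooth and projective. A numerical stability condition on $\Db(X)$ with a mass-Hom bound satisfies the support property with respect to $\Knum(X)$.
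\end{lem}

\begin{proof}
Fix $G$, and let $E$ be semistable of phase $\phi$. By Serre duality, $\Hom(G,E[j])=0$ unless $\phi^-(G)\le\phi+j\le\phi^+(G\otimes\omega_X)+\dim X$. So $\lvert\chi(G,E)\rvert$ is at most a constant times $\lvert Z(E)\rvert$. Now let $G$ run over a basis of $\Knum(X)$.
\end{proof}

\section{Deformed masses on the generic fiber}\label{S:lift}

We first need to know when equality holds in \eqref{E:triangle} for $t=0$. A related criterion is \cite[Prop.~2.13]{HKKP}. The functions $p_b$ in the proof are projected masses, of the kind studied in \cite{Pol26}.

\begin{lem}\label{L:equality}
Let $\sigma$ be a pre-stability condition with $\cP(a)=0$. Consider an exact triangle
\[
V\to F\to U\xrightarrow{\ \partial\ }V[1]
\]
with $U\in\cP(>a)$ and $V\in\cP(<a)$. If $m(F)=m(U)+m(V)$, then $\partial=0$.
\end{lem}

\begin{proof}
For $b\in\bR$, the function $r_b=\Im(e^{-i\pi b}Z)$ is additive and non-negative on the heart $\cP(b,b+1]$. Write $\cH^j_b$ for cohomology with respect to this heart, and put
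\[
p_b(E)=\sum_j r_b(\cH^j_b(E))=\int\lvert\sin\pi(\phi-b)\rvert\,\dm_{\sigma,E}(\phi).
\]
This is continuous and $1$-periodic in $b$, and $\int_0^1p_b(E)\,\mathrm{d}b=\frac2\pi m(E)$. The long exact cohomology sequence gives
\[
p_b(U)+p_b(V)-p_b(F)=2\sum_j r_b(\im\cH^j_b(\partial))\ge0 .
\]
By hypothesis the left side has integral zero over $[0,1]$, so it vanishes for every $b$. Take $b=a$. Since $\cP(a+1)=0$, the function $r_a$ is positive on non-zero objects of the heart, and therefore $\cH^0_a(\partial)=0$. For this t-structure $U$ lies in degrees $\le0$ and $V[1]$ in degrees $\ge0$, so $\partial$ is determined by $\cH^0_a(\partial)$.
\end{proof}

For the rest of the section, $R$ is a complete discrete valuation ring with uniformizer $\varpi$, fraction field $K$ and algebraically closed residue field $\kappa$. We fix a smooth projective $R$-scheme $\cX$, with special fiber $i:X_0\to\cX$, and a stability condition $\sigma=(Z,\cP)$ on $\Db(X_0)$. For a complex $\cE$ on $\cX$ we write $\cE_0=i^*\cE$. For any complex $N$ of $R$-modules there is an injection
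\begin{equation}\label{E:inject}
\mathrm{H}^j(N)/\varpi\hookrightarrow \mathrm{H}^j(N\otimes_R\kappa).
\end{equation}
Applied to $\RHom(\cG,\cE)$ with $\cG,\cE\in\Db(\cX)$, it gives
\begin{equation}\label{E:semicont}
\dim_K\Hom(\cG_K,\cE_K)\le\dim_\kappa\big(\Hom(\cG,\cE)/\varpi\big)\le\dim_\kappa\Hom(\cG_0,\cE_0).
\end{equation}
In particular, $\Hom(\cG,\cE)=0$ whenever $\Hom(\cG_0,\cE_0)=0$.

Let $\cE\in\Db(\cX)$, choose $a$ with $\cP(a)=0$, and let $U\to\cE_0\to V$ be the truncation triangle with $U\in\cP(>a)$ and $V\in\cP(<a)$. The \emph{elementary modification of $\cE$ at $a$} is
\[
\cE'=\fib(\cE\to i_*V).
\]
It has the same generic fiber as $\cE$. The fiber of the counit $i^*i_*V\to V$ is $V[1]$. So the octahedral axiom for $\cE_0\to i^*i_*V\to V$ gives an exact triangle
\begin{equation}\label{E:modification}
V\to\cE'_0\to U,
\end{equation}
and the natural map $\cE'_0\to\cE_0$ is the composite $\cE'_0\to U\to\cE_0$. By \eqref{E:triangle},
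\begin{equation}\label{E:decrease}
m^t_\sigma(\cE'_0)\le m^t_\sigma(U)+m^t_\sigma(V)=m^t_\sigma(\cE_0)\qquad\text{for all }t\in\bR.
\end{equation}

\begin{defn}
An object $\cE\in\Db(\cX)$ is \emph{minimal} if no finite sequence of elementary modifications lowers $m_\sigma(\cE_0)$.
\end{defn}

By Remark \ref{R:discrete}, every object becomes minimal after finitely many modifications.

\begin{prop}\label{P:minimal}
If $\cE$ is minimal, then the HN filtration of $\cE_0$ is the restriction of a filtration of $\cE$ in $\Db(\cX)$.
\end{prop}

\begin{proof}
We first lift the truncation triangle at a single $a$ with $\cP(a)=0$. Put $\cE^0=\cE$, let $\cE^{n+1}$ be the modification of $\cE^n$ at $a$, and let $U_n\to\cE^n_0\to V_n$ be the truncation triangle. By minimality and \eqref{E:decrease}, all the $\cE^n_0$ have the same mass. Lemma \ref{L:equality} shows that the triangle $V_n\to\cE^{n+1}_0\to U_n$ of \eqref{E:modification} splits. Hence in the tower
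\[
\cdots\to U_{n+1}\to\cE^{n+1}_0\to U_n\to\cE^n_0\to\cdots\to U_0\to\cE_0
\]
each composite $U_{n+1}\to U_n$ is an isomorphism. It follows that $\holim\cE^n_0\cong U_0$, compatibly with the maps to $\cE_0$.

Let $\cU=\holim\cE^n$, formed in $\cD_{\mathrm{qc}}(\cX)$. The functor $i_*$ is conservative and preserves limits. The functor $i_*i^*$ is the cone of multiplication by $\varpi$, so it preserves limits too. Therefore $i^*$ preserves limits, and $\cU\to\cE$ restricts to $U_0\to\cE_0$.

We claim that $\cU$ is perfect. Let $\cG$ be a perfect complex on $\cX$. The complex $N=\RHom(\cG,\cU)$ is a limit of perfect complexes over the complete ring $R$, so it is derived $\varpi$-complete, and so are its cohomology modules. Also $N\otimes_R\kappa=\RHom(\cG_0,U_0)$ has finite dimensional total cohomology. By \eqref{E:inject} and Nakayama's lemma for derived complete modules, each $\mathrm{H}^j(N)$ is finitely generated and almost all of them vanish. So $N$ is perfect over $R$ for every $\cG$. Since $\cX$ is smooth and proper over $R$, this implies that $\cU$ is perfect \cite[Lems.~2.8 and 3.27]{TV}.

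Now choose numbers $a_1>a_2>\cdots$ with $\cP(a_j)=0$ which separate the consecutive HN phases of $\cE_0$. Let $\cU^j\to\cE\to\cV^j$ be the triangle just constructed for $a_j$. By \eqref{E:semicont} we have $\Hom(\cU^j,\cV^{j+1})=0$, so $\cU^j\to\cE$ factors through $\cU^{j+1}$. On $X_0$ such a factorization is unique, because $\Hom(\cU^j_0,\cV^{j+1}_0[-1])=0$. So the maps $\cU^j\to\cU^{j+1}$ restrict to the HN filtration of $\cE_0$.
\end{proof}

Fix an algebraic closure $\Kbar$ of $K$. For a finite extension $L\subset\Kbar$, the integral closure $R_L$ of $R$ is a complete discrete valuation ring with residue field $\kappa$, so the discussion above applies to $\cX_{R_L}$. A \emph{model} of $E\in\Db(X_{\Kbar})$ is an object $\cE\in\Db(\cX_{R_L})$, for some $L$, with $\cE_{\Kbar}\cong E$. Every object has a model, and enlarging $L$ does not change $\cE_0$. The class of $\cE_0$ depends only on the class of $E$, and this defines the usual specialization map $\mathrm{sp}:\Kz(X_{\Kbar})\to\Kz(X_0)$.

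\begin{thm}\label{T:lift}
Let $\widetilde\cP(\phi)\subset\Db(X_{\Kbar})$ consist of the objects having a model $\cE$ with $\cE_0\in\cP(\phi)$. Then $\widetilde\sigma=(Z\circ\mathrm{sp},\widetilde\cP)$ is a stability condition. Furthermore:
\begin{enumerate}
\item if $\cE$ is a minimal model of $E$, then $\dm_{\widetilde\sigma,E}=\dm_{\sigma,\cE_0}$;
\item for each $t\in\bR$, the number $m^t_{\widetilde\sigma}(E)$ is the minimum of $m^t_\sigma(\cE_0)$ over all models $\cE$ of $E$;
\item if $\sigma$ has a mass-Hom bound, then so does $\widetilde\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Any two models can be defined over a common $R_L$. So the categories $\widetilde\cP(\phi)$ are additive, and by \eqref{E:semicont} there are no non-zero maps from higher to lower phase. Suppose $\cE_0\in\cP(\phi)$. If $\cE_0=0$, then $\cE=0$. Otherwise $Z(\mathrm{sp}(\cE_{\Kbar}))=Z(\cE_0)\in\bR_{>0}e^{i\pi\phi}$, and in particular $\cE_{\Kbar}\ne0$.

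Proposition \ref{P:minimal}, applied to a minimal model of $E$, gives an HN filtration of $E$ and proves (1). If $\sigma$ has the support property for $v$, then $\widetilde\sigma$ has it for $v\circ\mathrm{sp}$, with the same constant. Part (2) follows from (1) and \eqref{E:decrease}, because every model can be modified to a minimal one. For (3), fix a model $\cG$ of $G$ and take a minimal model $\cE$ of $E$. Then \eqref{E:semicont} and (1) give
\[
\dim\Hom(G,E)\le\dim\Hom(\cG_0,\cE_0)\le M_{\cG_0}\,m_\sigma(\cE_0)=M_{\cG_0}\,m_{\widetilde\sigma}(E).\qedhere
\]
\end{proof}

\section{Central charges on abelian varieties}\label{S:abelian}

In this section $X$ is an abelian variety of dimension $n\ge1$ over an algebraically closed field $k$ of any characteristic. Let $\mathrm{N}(X)$ be the ring of cycles with complex coefficients modulo numerical equivalence. A class $z\in\mathrm{N}(X)$ defines
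\[
Z_z(E)=\int_Xz\cdot\ch(E),
\]
and this identifies $\mathrm{N}(X)$ with $\Hom(\Knum(X),\bC)$. We write $\Omega(X)$ for the set of $z$ such that $Z_z$ is the central charge of a stability condition with a mass-Hom bound. It is invariant under $\bC^*$. By Lemma \ref{L:full}, Remark \ref{R:discrete} and the deformation theorem, it is open in $\mathrm{N}(X)$.

We rely on Polishchuk's theorem that a numerical stability condition is fixed by every connected algebraic group of autoequivalences; see \cite[Thm.~3.5.1]{Pol07} and \cite[\S2.3]{LMPSZ}. Here it applies to translations and to $\Pic^0(X)$.

\begin{lem}\label{L:isogeny}
Let $\sigma=(Z,\cP)$ be a numerical stability condition on $\Db(X)$, and let $f:X\to X$ be an isogeny whose degree is invertible in $k$. Let $\Phi$ be $f^*$ or $f_*$. Then the central charge $Z\circ\Phi$ and the categories $\{E:\Phi(E)\in\cP(\phi)\}$ form a stability condition, which has a mass-Hom bound if $\sigma$ does. Consequently $z\in\Omega(X)$ if and only if $f^*z\in\Omega(X)$.
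\end{lem}

\begin{proof}
The map $f$ is the quotient by a finite group of translations of order invertible in $k$, and this group fixes $\sigma$. So for $\Phi=f^*$ the first claim is the theorem on induced stability conditions of \cite{Pol07,MMS}, as stated in \cite[\S2.3]{LMPSZ}. The new mass of $E$ is $m_\sigma(f^*E)$. The functor $f^*$ is faithful, since $E$ is a summand of $f_*f^*E$. So a mass-Hom bound is inherited.

The Fourier--Mukai transform turns $f_*$ into pullback along the dual isogeny \cite[(3.4)]{Mukai}, which gives the case $\Phi=f_*$. For the last claim, note that $Z_z\circ f_*=Z_{f^*z}$ and $Z_{f^*z}\circ f^*=(\deg f)Z_z$.
\end{proof}

\subsection{A sufficient condition}

Let $C$ be an elliptic curve over $k$, and let $D$ be the sum of the pullbacks of a point under the projections $C^N\to C$. Let $g:C^N\to\bP^N$ be the quotient by $(\bZ/2)^N\rtimes\mathfrak S_N$. It pulls the hyperplane class back to $2D$. We use the following results.

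\begin{thm}[\cite{Liu,LMPSZ,Li,LLL}]\label{T:known}
\leavevmode
\begin{enumerate}
\item For each rational $a>0$ there is a stability condition $\sigma^a$ on $\Db(C^N)$ with central charge $Z^a=-\int e^{-iaD}\ch$. On semistable objects, each $\lvert\int D^j\ch\rvert$ is at most a constant (depending on $a$) times $\lvert Z^a\rvert$. Every stability condition with central charge $Z^a$ is a shift of $\sigma^a$.
\item Let $\iota:X\to\bP^N$ be a closed immersion. For $a\gg0$ there is a stability condition on $\Db(X)$ with central charge $Z^a\circ g^*\iota_*$, for which $E$ is semistable exactly when $g^*\iota_*E$ is $\sigma^a$-semistable. It has a mass-Hom bound.
\end{enumerate}
\end{thm}

In (1), existence is due to Liu, and the support property and uniqueness are proved in \cite{LMPSZ}. Part (2) is Li's construction. It is extended to arbitrary fields in \cite{LLL}, where the mass-Hom bound is Theorem 1.3. We need to remove the Todd class from its central charge and to allow real polarizations.

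\begin{prop}\label{P:sufficient}
If $\omega\in\NS(X)_\bR$ is ample, then $e^{-i\omega}\in\Omega(X)$.
\end{prop}

\begin{proof}
\emph{Step 1: one ample class.} Embed $X$ in $\bP^N$, with hyperplane class $L$. Choose $M$ such that $\lvert\int D^j\ch(F)\rvert\le M\lvert Z^1(F)\rvert$ for all $j$ and all $\sigma^1$-semistable $F$. Let $a=m^2$, where $m$ is a positive integer invertible in $k$. Then $Z^1\circ[m]_*=Z^a$. By Lemma \ref{L:isogeny} and the uniqueness in Theorem \ref{T:known}, the functor $[m]_*$ sends $\sigma^a$-semistable objects to $\sigma^1$-semistable ones. Hence
\begin{equation}\label{E:uniform}
\Big\lvert\int (aD)^j\ch(F)\Big\rvert\le M\lvert Z^a(F)\rvert\qquad\text{for all $\sigma^a$-semistable }F,
\end{equation}
with $M$ independent of $a$.

Put $x=aL/2$ and $u(L)=((1-e^{-L})/L)^{N+1}$, and define
\[
v_j(E)=\int_Xx^ju(L)\ch(E),\qquad Z(E)=\int_Xe^{-ix}u(L)\ch(E),\qquad W(E)=\int_Xe^{-ix}\ch(E).
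\]
By Grothendieck--Riemann--Roch,
\[
\int(aD)^j\ch(g^*\iota_*E)=(\deg g)\,v_j(E),\qquad Z^a(g^*\iota_*E)=-(\deg g)\,Z(E).
\]
So for large $a$, Theorem \ref{T:known}(2) gives a stability condition with central charge $Z$ and a mass-Hom bound. Let $v=(v_0,\dots,v_n)$, with the Euclidean norm. Its image is a lattice in $\bQ^{n+1}$. By \eqref{E:uniform}, semistable objects satisfy $\lVert v\rVert\le M'\lvert Z\rvert$, where $M'=M\sqrt{n+1}$.

Expanding $e^{-ix}(u(2x/a)^{-1}-1)$ in powers of $x$ shows that $W-Z=\sum_j\epsilon_j(a)v_j$, where $\epsilon_j(a)\to0$ as $a\to\infty$. So for large $a$ we have $\lvert W-Z\rvert\le\lVert v\rVert/(2M')$. The form $M'^2\lvert Z\rvert^2-\lVert v\rVert^2$ is then non-negative on semistable classes, and negative definite on the kernel of $Z+s(W-Z)$ for $0\le s\le1$. By the deformation theorem and Remark \ref{R:discrete}, $e^{-ix}\in\Omega(X)$.

\emph{Step 2: all ample classes.} The class $x$ identifies $\NS(X)_\bR$ with the elements of $\End(X)_\bR$ fixed by its Rosati involution $\dagger$. Under this identification $x$ becomes $1$, ample classes become positive definite elements, and $f^*$ becomes $y\mapsto f^\dagger yf$; see \cite[\S\S20--21]{Mumford}. Thus $h=\omega^{-1/2}$ is an invertible element of $\End(X)_\bR$ with $h^\dagger\omega h=1$.

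Let $p$ be the characteristic exponent of $k$. The elements $f/m$ with $f\in1+p\End(X)$ and $m$ prime to $p$ are dense in $\End(X)_\bR$. Choose one close to $h$. Then $f$ is an isogeny with $\deg f\equiv1\pmod p$, and $m^{-2}f^*\omega$ is close to $x$. Since $\Omega(X)$ is open, it contains $z=\exp(-im^{-2}f^*\omega)$. As $[m]^*z=f^*e^{-i\omega}$, two applications of Lemma \ref{L:isogeny} give $e^{-i\omega}\in\Omega(X)$.
\end{proof}

\subsection{A necessary condition}

Over $\bC$ the next lemma is contained in \cite[Prop.~3.1.4]{Pol14} and \cite[Cor.~2.16]{FLZ}. We repeat the argument of the latter, since we need it in every characteristic.

\begin{lem}\label{L:line}
Line bundles on $X$ are semistable for every numerical stability condition.
\end{lem}

\begin{proof}
A line bundle is the image of a skyscraper sheaf on the dual abelian variety under an equivalence. So it is enough to treat skyscraper sheaves $\cO_x$. Suppose that $E\to\cO_x\to F$ is an exact triangle with $E,F\ne0$ and $\phi^-(E)>\phi^+(F)$.

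The group $\Pic^0(X)$ fixes $\cO_x$ and the slicing, so it fixes each cohomology sheaf $\cH$ of $E$ and $F$ up to isomorphism. Suppose that the support of $\cH$ contains a curve, with normalization $\nu:\Gamma\to X$. Then $\nu^*\cH$ modulo torsion is a bundle of some rank $r>0$. Taking determinants shows that $\nu^*P^{\otimes r}$ is trivial for all $P\in\Pic^0(X)$. This is impossible, since $\nu$ is not constant. So $E$ and $F$ have finite support. Away from $x$ we have $E\cong F[-1]$, while $\Hom(E,F[-1])=0$. So both are supported at $x$.

Let $j$ be the top cohomological degree of $E$, and $l$ the bottom degree of $F$. There is a non-zero map $\cH^j(E)\to\cO_x\to\cH^l(F)$, which gives a non-zero map $E\to F[l-j]$. Hence $l>j$. The long exact sequence then shows that $\cH^j(\cO_x)$ and $\cH^l(\cO_x)$ are both non-zero, which is absurd.
\end{proof}

The use of such objects to constrain the central charge also goes back to \cite{Pol14,FLZ}. We need it in the following infinitesimal form.

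\begin{prop}\label{P:necessary}
Suppose that $Z_z$ is the central charge of a stability condition on $\Db(X)$. Define a polynomial on $\NS(X)_\bR$ by $P(\alpha)=\int_Xz\cdot e^\alpha$. If $P(\alpha)\ne0$ and $\beta$ is nef, then
\[
\Im\frac{\partial_\beta P(\alpha)}{P(\alpha)}\ge0 .
\]
\end{prop}

\begin{proof}
Suppose the quantity is negative, and fix a prime $\ell$ invertible in $k$. By continuity we may assume that $\beta$ is ample and that $\alpha,\beta\in\NS(X)\otimes\bZ[1/\ell]$. After dividing $\beta$ by a power of $\ell$, the function $s\mapsto P(\alpha+s\beta)$ has no zeros on $[0,n]$, and its argument decreases strictly there, by less than $\pi$ in total.

Choose a power $m$ of $\ell$ such that $m^2\alpha$ and $m^2\beta$ are integral. For $0\le j\le n$ let $L_j$ be a line bundle of class $m^2(\alpha+j\beta)$. Lemma \ref{L:isogeny} gives a stability condition with central charge $Z_z\circ[m]_*$, whose value on $L_j$ is $m^{2n}P(\alpha+j\beta)$. By Lemma \ref{L:line}, $L_j$ is semistable for it, of some phase $\phi_j$.

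Ample line bundles on $X$ have sections, so $\Hom(L_j,L_{j+1})\ne0$ and $\phi_{j+1}\ge\phi_j$. On the other hand, $\phi_{j+1}-\phi_j$ is congruent modulo $2$ to a number in $(-1,0)$. Therefore $\phi_{j+1}-\phi_j>1$, and $\phi_n>\phi_0+n$. This contradicts $\Hom(L_n,L_0[n])\cong\Hom(L_0,L_n)^\vee\ne0$.
\end{proof}

\section{Squares of abelian surfaces}\label{S:squares}

Let $(A,\theta)$ be a principally polarized abelian surface over an algebraically closed field $k$, so that $\theta^2=2$. Let $X=A\times A$, with the classes \eqref{E:classes} and \eqref{E:zc}. For $\eta\in\NS(A)_\bR$ and a symmetric $2\times2$ matrix $S=(s_{jl})$, put
\[
S\otimes\eta=s_{11}\,p_1^*\eta+s_{22}\,p_2^*\eta+s_{12}\big((p_1+p_2)^*\eta-p_1^*\eta-p_2^*\eta\big).
\]
Thus $S\otimes\theta=s_{11}\theta_1+s_{22}\theta_2+s_{12}\lambda$, and $H=I\otimes\theta$ for the identity matrix $I$.

Suppose that $\rho(A)\ge2$. By the Hodge index theorem there is $e\in\NS(A)_\bR$ with $e\cdot\theta=0$ and $e^2=-2$. The classes $\eta=(\theta+e)/2$ and $\eta'=(\theta-e)/2$ satisfy
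\[
\theta=\eta+\eta',\qquad\eta^2=\eta'^2=0,\qquad\eta\cdot\eta'=1 .
\]
They lie in the closure of the positive cone of $A$, so they are nef. We call $(\eta,\eta')$ a \emph{splitting} of $\theta$, and write $\alpha(S,T)=S\otimes\eta+T\otimes\eta'$.

\begin{lem}\label{L:det}
For any splitting, $\int_Xe^{\alpha(S,T)}=\det S\cdot\det T$. The class $\alpha(S,T)$ is nef if $S$ and $T$ are real and positive semidefinite, and ample if they are positive definite.
\end{lem}

\begin{proof}
We compute in $\ell$-adic cohomology, with scalars extended along an embedding $\bQ_\ell\subset\bC$. There is a basis $x_1,\dots,x_4$ of $\mathrm{H}^1(A)$ with $\eta=x_1x_2$ and $\eta'=x_3x_4$. Then $S\otimes\eta=\sum_{j,l}s_{jl}\,p_j^*x_1\cdot p_l^*x_2$, so
\[
\tfrac12(S\otimes\eta)^2=\det S\cdot p_1^*\eta\cdot p_2^*\eta,\qquad(S\otimes\eta)^3=0 .
\]
The same holds for $T\otimes\eta'$, and the formula follows.

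For $w\in\bZ^2$, the class $ww^{\mathsf T}\otimes\eta=(w_1p_1+w_2p_2)^*\eta$ is nef, and likewise for $\eta'$. The matrices $ww^{\mathsf T}$ generate a dense subcone of the positive semidefinite cone, which gives nefness. If $S$ and $T$ are positive definite, then $\alpha(S,T)-\epsilon H$ is nef for small $\epsilon>0$, so $\alpha(S,T)$ is ample.
\end{proof}

\begin{lem}\label{L:compute}
For any splitting, the polynomial $P_c(S,T)=\int_Xz_c\cdot e^{\alpha(S,T)}$ satisfies
\begin{align}
P_c(S,S)&=\det\big(S-i(c+1)I\big)\cdot\det\big(S-i(c-1)I\big),\label{E:diagonal}\\
P_c(xI,yI)&=(uv+1)^2-\tfrac15(u-v)^2,\qquad\text{where } u=x-ic,\ v=y-ic.\label{E:scalar}
\end{align}
\end{lem}

\begin{proof}
We have $P_c(S,T)=P_0(S-icI,T-icI)$, so we may take $c=0$. By Lemma \ref{L:det},
\begin{align*}
\int_X\cosh H\cdot e^{\alpha(S,T)}&=\tfrac12\det(S+I)\det(T+I)+\tfrac12\det(S-I)\det(T-I)\\
&=(\det S+1)(\det T+1)+\tr S\cdot\tr T .
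\end{align*}
Multiplying $e^{\alpha(S,T)}$ by $\theta_1$, $\theta_2$ or $\lambda$ amounts to applying $\partial/\partial s_{jl}+\partial/\partial t_{jl}$, with $jl=11$, $22$ or $12$ respectively. Hence
\begin{align*}
\int_X\theta_1\theta_2\cdot e^{\alpha(S,T)}&=\det S+\det T+s_{11}t_{22}+s_{22}t_{11},\\
\int_X\lambda^2\cdot e^{\alpha(S,T)}&=-2\det S-2\det T+8s_{12}t_{12},
\end{align*}
and therefore
\begin{equation}\label{E:mu}
\int_X\mu\cdot e^{\alpha(S,T)}=6(\det S+\det T)+4(s_{11}t_{22}+s_{22}t_{11}-2s_{12}t_{12}).
\end{equation}
For $T=S$ this equals $20\det S$, so
\[
P_0(S,S)=(\det S-1)^2+(\tr S)^2=\det(S-iI)\det(S+iI).
\]
For $S=uI$ and $T=vI$ we get
\[
P_0(uI,vI)=(u^2+1)(v^2+1)+4uv-\tfrac15(6u^2+6v^2+8uv)=(uv+1)^2-\tfrac15(u-v)^2.\qedhere
\]
\end{proof}

We also need two classical facts.
\begin{enumerate}
\item[(a)] An abelian surface over $\Fpbar$ has Picard rank at least two. Indeed, if it is defined over $\mathbf{F}_q$, then Frobenius has eigenvalues $\gamma,q/\gamma,\gamma',q/\gamma'$ on $\mathrm{H}^1$. So $q$ occurs at least twice on $\mathrm{H}^2$, and Tate's theorem on divisors \cite{Tate} applies.
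\item[(b)] If $A$ is a complex abelian surface with $\rho(A)=1$, then $\End(A)=\bZ$ and every Hodge class on $A\times A$ is a polynomial in divisor classes \cite[\S2]{MZ}. It is therefore a polynomial in $\theta_1,\theta_2,\lambda$.
\end{enumerate}

\begin{thm}\label{T:main}
Let $1<c<\sqrt{6/5}$.
\begin{enumerate}
\item If $k=\bC$ and $\rho(A)=1$, then $Z_c$ is the central charge of a stability condition on $\Db(X)$ with respect to $\Knum(X)$ which has a mass-Hom bound.
\item If $\rho(A)\ge2$, then neither $Z_c$ nor its complex conjugate is the central charge of a stability condition on $\Db(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Spread out $A$, with a line bundle of class $\theta$, to a principally polarized abelian scheme over a finitely generated subring $R_0\subset\bC$. By Cassels' embedding theorem \cite{Cassels}, $R_0$ embeds in $\bZ_p$ for some prime $p$, and hence in the Witt ring $R=W(\Fpbar)$. Let $K$ be the fraction field of $R$. Both $\Kbar$ and $\bC$ are algebraically closed, of transcendence degree $2^{\aleph_0}$ over the fraction field of $R_0$. So they are isomorphic as $R_0$-algebras. We thus obtain a principally polarized abelian scheme $\cA$ over $R$, and $X$ is the geometric generic fiber of $\cX=\cA\times_R\cA$.

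By (a), the polarization of the special fiber $A_0$ has a splitting. Since $c>1$, Lemma \ref{L:det} shows that
\[
\omega=\alpha\big((c+1)I,(c-1)I\big)\in\NS(X_0)_\bR
\]
is ample. Proposition \ref{P:sufficient} gives a stability condition on $\Db(X_0)$ with central charge $\int e^{-i\omega}\ch$ and a mass-Hom bound. By Theorem \ref{T:lift} it lifts to a stability condition on $\Db(X)$ with a mass-Hom bound. The central charge of the lift is
\[
W(E)=\int_{X_0}e^{-i\omega}\ch(\cE_0),
\]
where $\cE$ is any model of $E$.

We claim that $W=Z_c$. Lemma \ref{L:det} and \eqref{E:diagonal} give
\[
\int_{X_0}e^{-i\omega}\cdot e^{S\otimes\theta}=\int_{X_0}z_c\cdot e^{S\otimes\theta}\qquad\text{for all }S.
\]
Comparing coefficients in $s_{11},s_{22},s_{12}$, we see that $e^{-i\omega}$ and $z_c$ have the same pairing with every polynomial in $\theta_1,\theta_2,\lambda$. By (b), the cohomology class $\ch(E)$ is such a polynomial, with rational coefficients. The specialization isomorphism in $\ell$-adic cohomology respects Chern classes, products and degrees. So $\ch(\cE_0)$ is given by the same polynomial, and
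\[
W(E)=\int_{X_0}z_c\cdot\ch(\cE_0)=\int_Xz_c\cdot\ch(E)=Z_c(E).
\]
In particular $W$ is numerical, and Lemma \ref{L:full} gives the support property for $\Knum(X)$.

(2) Choose a splitting, and put $\delta=1/\sqrt5$. By \eqref{E:scalar}, $P_c(xI,yI)=f_+f_-$, where
\[
f_+=(u-\delta)(v+\delta)+\tfrac65,\qquad f_-=(u+\delta)(v-\delta)+\tfrac65 .
\]
At the point $(x,y)=(\delta,-\delta)$ we find
\[
f_+=\tfrac65-c^2,\qquad\partial_xf_+=-ic,\qquad f_-=\tfrac25-c^2,\qquad\partial_xf_-=-2\delta-ic .
\]
So $P_c$ does not vanish there, and
\begin{equation}\label{E:negative}
\Im\frac{\partial_xP_c}{P_c}=\frac{c}{c^2-\frac25}-\frac{c}{\frac65-c^2}<0,
\end{equation}
because $0<\frac65-c^2<c^2-\frac25$. The derivative $\partial_x$ is taken in the direction of the nef class $I\otimes\eta$. By Proposition \ref{P:necessary}, $Z_c$ is not a central charge.

For the conjugate, note that by \eqref{E:diagonal} all roots of $x\mapsto P_c(xI,xI)$ lie in the upper half-plane. So the argument of $\overline{P_c}$ decreases strictly in the ample direction $H$, and Proposition \ref{P:necessary} applies again.
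\end{proof}

Let $B$ be the moduli space of principally polarized complex abelian surfaces with symplectic level $3$ structure. It is a smooth connected variety, and it carries a universal family $\cA$. Put $\cX=\cA\times_B\cA$.

\begin{cor}\label{C:family}
There are classes $\xi_1,\xi_2\in\Kz(\cX)$ with the following property. For $b\in B(\bC)$, let $v_b:\Kz(X_b)\to\bZ^2$ be the Euler pairing with their restrictions. Then $\Db(X_b)$ has a stability condition with respect to $(\bZ^2,v_b)$ if and only if $\rho(A_b)=1$. The set of such $b$ and its complement are both dense in the Euclidean topology.
\end{cor}

\begin{proof}
Take $c=13/12$. The class $2\theta$ comes from a line bundle on $\cA$, and the real and imaginary parts of $z_c$ are polynomials in $\theta_1,\theta_2,\lambda$ with rational coefficients. So there are $\xi_1,\xi_2\in\Kz(\cX)$ and an integer $d>0$ with $v_b=d\cdot(\Re Z_c,\Im Z_c)$ for all $b$. If $\rho(A_b)=1$, Theorem \ref{T:main}(1) gives a stability condition with respect to $v_b$.

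Conversely, suppose that one exists. By the deformation theorem we may assume that its central charge induces an isomorphism $\bR^2\to\bC$. After acting by the universal cover of $\mathrm{GL}_2^+(\bR)$, the central charge is $Z_c$ or its conjugate. So $\rho(A_b)=1$ by Theorem \ref{T:main}(2).

The very general abelian surface has Picard rank one. Surfaces isogenous to a product of elliptic curves have Picard rank at least two. They are dense, because $\mathrm{Sp}_4(\bQ)$ has dense orbits on the Siegel upper half-space.
\end{proof}

\begin{cor}\label{C:modp}
Let $(A,\theta)$ be defined over a number field, with $\rho(A_\bC)=1$, and let $1<c<\sqrt{6/5}$. Then $Z_c$ is the central charge of a stability condition on $\Db(X_\bC)$. At no prime of good reduction is it the central charge of a stability condition on $\Db(X_{\Fpbar})$.
\end{cor}

\begin{proof}
Combine Theorem \ref{T:main} with (a).
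\end{proof}

\begin{rem}
The failure does not depend on a special choice of $z_c$. When $\rho(A)=1$, every numerical central charge on $X$ is the pairing with a polynomial in $\theta_1,\theta_2,\lambda$, so it makes sense on all fibers over $B$. The inequality \eqref{E:negative} is strict, and by Lemma \ref{L:det} the computation behind it is the same for every splitting on every fiber. So a non-empty open subset of $\Stab_{\Knum}(\Db(X))$ consists of stability conditions whose central charges fail on all fibers with $\rho\ge2$.
\end{rem}

\subsection*{Comparison with ampleness}

The locus in Corollary \ref{C:family} contains the very general point of $B$ but no non-empty open set. It is therefore not a countable union of constructible sets. By Chevalley's theorem, it is not the image of any countable union of stacks of finite type over $B$. This rules out the direct analogue of the moduli stack of polarized varieties, in which a polarization would be a class in $\Kz\otimes\bC$ that is a central charge on every fiber. In this respect central charges behave like nef real divisor classes, for which openness fails by an example of Lesieutre \cite{Lesieutre}, and not like ample ones.

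The class $\mu$ indicates the reason. Debarre, Ein, Lazarsfeld and Voisin \cite{DELV} showed that $\mu$ is nef but not pseudoeffective when $A$ is very general. Suppose instead that $A$ contains an elliptic curve $C$, and choose the splitting with $\eta$ proportional to $C$. By Lemma \ref{L:det} and \eqref{E:mu}, the surface $C\times C$ and a positive multiple of $\mu$ have the same pairing with all polynomials in $\theta_1,\theta_2,\lambda$. So a dense set of special fibers imposes one and the same positivity condition, which the very general fiber does not see. This cannot happen for curve classes, because ampleness is open.

Our results concern central charges given by a class on the total space. The definition of a stability condition over a base in \cite{BLMNPS} also allows central charges which take other values on the new classes of the special fibers, and Theorem \ref{T:main} does not exclude extensions of that kind. Nor does it settle the following.

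\begin{quest}\label{Q:bare}
In a smooth and proper family of dg-categories, is the locus of fibers admitting some stability condition with a mass-Hom bound open?
\end{quest}

\end{document}
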